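\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hcan}{\hat{h}_{\mathrm{can}}}

\begin{document}

\title{Canonical heights on the projective line and the complex beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{D}$ be a divisor on $\P^1_{\Z}$ supported on the sections $0,1,\infty$, such that the complexification of $(\P^1_{\Z},\mathcal{D})$ is K-semistable. Andreasson and Berman expressed the canonical height of this pair in terms of the Hurwitz zeta function. We give a short proof of their formula, for all K-semistable weights. One change of variables shows that the volume-normalized K\"ahler--Einstein metric is given by a single integral over $\C$, for either sign of the curvature. The derivatives of the height with respect to the weights are the values of this metric at $0,1,\infty$, where the integral is a beta integral. The proof uses no large deviations, Hilbert--Samuel asymptotics, Selberg integrals or theory of the hypergeometric equation.
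\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the divisor on $\P^1$ with real weights $\w=(w_1,w_2,w_3)$ at the points $(p_1,p_2,p_3)=(0,1,\infty)$, and let $\mathcal{D}^o$ be its closure in $\P^1_{\Z}$. The \emph{log canonical line bundle} $\K:=\K_{\P^1_{\Z}}+\mathcal{D}^o$ has degree $V:=w_1+w_2+w_3-2$. Throughout, we write
\[
v:=V/2,\qquad a_i:=w_i-v.
\]
The K-semistable weights form the convex polytope
\[
C:=\{\w\in\R^3:\ 0\le w_i\le 1,\ a_i\le 1\ \text{ for } i=1,2,3\},
\]
whose interior is denoted by $\dot C$. If $\pm V>0$, the \emph{canonical height} $\hcan(\pm\K)$ of Andreasson and Berman \cite{a-b} is the supremum of the normalized height of $\pm\K$ over the volume-normalized semipositive metrics of finite energy. If $V=0$, it is a height of Faltings type. Both definitions are written out in Section \ref{sec:setup}.

\subsection{Motivation}

The explicit formula for $\hcan(\pm\K)$ in \cite[Thm 1.1]{a-b} underlies the sharp height bounds of that paper, as well as its applications to Shimura curves and Fermat curves. The proof given there first expresses the height as a limit of periods on $(\P^1)^N$, by means of the arithmetic Hilbert--Samuel theorem and two large deviation theorems, one for each sign of $V$. The periods are then evaluated by the Dotsenko--Fateev formula, a complex version of Selberg's integral, and $N$ is sent to infinity. The purpose of this note is to show that one period on $\P^1$ itself is enough.

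\subsection{Main results}

\subsubsection{The height formula}

Let $\zeta(s,x)$ be the Hurwitz zeta function and $\zeta'(s,x)$ its derivative in $s$. For $a,b\in[0,1]$ put
\[
\gamma(a,b):=F(b)+F(1-b)-F(a)-F(1-a),\qquad F(x):=\zeta(-1,x)+\zeta'(-1,x),
\]
with $F(0)$ defined by continuity. The result to be proved is \cite[Thm 1.1]{a-b}:

\begin{thm}[Andreasson--Berman]\label{thm:main}
Let $\w\in C$. If $V\ge0$, then
\[
\hcan(\K)=f(\w):=\frac12\Big(1-\log\frac{\pi V}{2}\Big)-\frac{\gamma(0,\frac V2)-\sum_{i=1}^3\gamma(w_i-\frac V2,w_i)}{V}.
\]
If $V<0$, then
\[
\hcan(-\K)=\frac12\Big(1+\log\frac{\pi}{-V/2}\Big)+\frac{\gamma(0,-\frac V2)+\sum_{i=1}^3\gamma(w_i,w_i-\frac V2)}{V}.
\]
\end{thm}

When $V=0$, the value $f(\w)$ is understood as the limit from $V>0$, which may be $-\infty$.

\subsubsection{The two steps of the proof}

Denote Lebesgue measure on $\C$ by $dA$, and set
\[
\rho_{\w}(z):=|z|^{-2w_1}|z-1|^{-2w_2},\qquad l(x):=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \lambda(x):=\frac{\Gamma(1+x)}{\Gamma(1-x)}.
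\]
A metric on $\K$ is represented by a function $\phi$ on $\C$, with associated measure $\mu_\phi=e^{\phi}\rho_{\w}\,dA$. For $\w\in\dot C$ define
\begin{equation}\label{eq:J}
J_{\w}(z):=\int_{\C}|t|^{-2a_1}|t-1|^{-2a_2}|t-z|^{-2v}\,dA(t),\qquad
\kappa_{\w}:=\frac{\pi}{\lambda(v)\,l(a_1)l(a_2)l(a_3)}.
\end{equation}

\begin{prop}\label{prop:KE}
For $\w\in\dot C$, the function $\phi_{\w}:=\log\kappa_{\w}-2\log J_{\w}$ is a continuous metric on $\K$. It is volume-normalized and K\"ahler--Einstein, i.e.\ $\mu_{\w}:=\mu_{\phi_{\w}}$ has mass one and $dd^c\phi_{\w}=V\mu_{\w}$ on $\P^1$.
\end{prop}

\begin{prop}\label{prop:var}
The arithmetic self-intersection number $H(\w):=\phi_{\w}\cdot\phi_{\w}$ is differentiable on $\dot C$, and
\[
\partial H/\partial w_i=\phi_{\w}(p_i).
\]
\end{prop}

At $z=p_i$ two of the four singular points of the integrand in \eqref{eq:J} merge, which leaves a beta integral. Hence $\partial H/\partial w_i$ is a sum of logarithms of Gamma functions, and one integration produces the Hurwitz zeta function. The boundary of $C$ is then reached by semicontinuity.

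Apart from textbook analysis and the standard formulas for intersection numbers, one theorem is quoted: a K\"ahler--Einstein metric on a log Fano pair minimizes the Ding functional \cite{bbegz}. As in \cite{a-b}, it identifies the supremum defining $\hcan(-\K)$ with the height of the K\"ahler--Einstein metric. It plays no role in the computation of that height.

\subsection{Comparison with earlier work}

The idea of differentiating in the weights is due to A.~and Al.~Zamolodchikov \cite{z-z}, who used it to compute the classical Liouville action of a sphere with three cone points. The closest work to this note is Kalvin's rigorous treatment \cite{ka} of that action. It covers $\w\in\dot C$ and also leads to Hurwitz zeta functions, although it is not concerned with heights. There the metric is constructed from the Schwarz triangle function, a quotient of hypergeometric functions, from which its normalization and its constant terms at the cone points have to be extracted (see also \cite{k-r-s}). Here that analysis is replaced by the change of variables in Lemma \ref{lem:key}, which gives the equation and the normalizing constant at once. Proposition \ref{prop:var} is the counterpart of the differential equations in \cite{z-z,ka}. We deduce it from the bilinearity of the intersection pairing and Jensen's inequality, without regularizing an action or differentiating the metric in $\w$.

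The integral \eqref{eq:J} is also known. For $V>0$ it is the area of a flat sphere with four cone points, and $-\log J_{\w}$ is a potential for the hyperbolic metric of Deligne--Mostow \cite{d-m} and Thurston \cite{th}; see \cite[Section 4.1]{db-s}. For three cusps the resulting formula is Agard's \cite{ag}. The change of variables, from the roots of a polynomial to its values, is the one of Dixon and Anderson \cite{an}, used over $\C$ in \cite{f-z,ne}. Only its quadratic case is needed, and it is carried out below.

\section{Setup}\label{sec:setup}

We record that
\begin{equation}\label{eq:sum}
a_1+a_2+a_3+v=2,\qquad\text{i.e.}\qquad w_i+a_j+a_k=2\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Hence all $w_i$ and $a_i$ lie in $[0,1]$ when $\w\in C$. When $\w\in\dot C$ they lie in $]0,1[$, and $-1<v<1/2$.

\subsection{Metrics and intersection numbers}

Put $dd^c:=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\phi=\pi^{-1}\phi_{z\bar z}\,dA$. Let $\phi_0:=\log(1+|z|^2)$, and let $\omega_0:=\pi^{-1}(1+|z|^2)^{-2}dA$ be its curvature form, which has mass one.

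A metric on $k\mathcal{O}(1)$, $k\in\R$, is represented by the function $\phi=-\log\|\sigma\|^2$ on $\C$, where $\sigma$ is the standard section with divisor $k\cdot\infty$. Thus $\phi=k\phi_0+u$ for a function $u$ on $\P^1$. We write
\[
\deg\phi:=k,\qquad \phi(\infty):=u(\infty),\qquad dd^c\phi:=k\omega_0+dd^cu.
\]
Call $\phi$ \emph{regular} if $u$ is continuous and $dd^c\phi$ has a density in $L^p(\omega_0)$ for some $p>1$. For regular $\psi$, Green's formula reads
\begin{equation}\label{eq:green}
\int\log|z-z_0|^2\,dd^c\psi=\psi(z_0)-\psi(\infty),\qquad z_0\in\C.
\end{equation}
The arithmetic intersection number on $\P^1_{\Z}$ of two regular metrics is obtained by restriction to the divisor of $\sigma$ \cite{b-g-s}:
\begin{equation}\label{eq:pairing}
2\,\phi\cdot\psi=(\deg\phi)\,\psi(\infty)+\int\phi\,dd^c\psi.
\end{equation}
If $\phi=k\phi_0+u$ and $\psi=k'\phi_0+u'$, then integration by parts and $\int\phi_0\,\omega_0=1$ turn this into
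\begin{equation}\label{eq:sym}
2\,\phi\cdot\psi=kk'+\int(ku'+k'u)\,\omega_0-\int du\wedge d^cu'.
\end{equation}
In particular, the pairing is symmetric and bilinear. Formula \eqref{eq:sym} extends it to all $u,u'$ in the Sobolev space $W^{1,2}(\P^1)$ \cite{bo}. For a semipositive metric on a curve, $u\in W^{1,2}$ is the \emph{finite energy} condition.

\subsection{Measures and canonical heights}

Let $s_{\mathcal{D}^o}$ be the multivalued section cutting out $\mathcal{D}^o$. The section $z^{-w_1}(z-1)^{-w_2}dz\otimes s_{\mathcal{D}^o}$ of $\K$ has divisor $V\cdot\infty$ on $\P^1_{\Z}$, so it identifies $\K$ with $V\mathcal{O}(1)$ over $\Z$. A metric on $\pm\K$ is therefore of the form $\pm\phi$ with $\phi=V\phi_0+u$, and its measure is $\mu_\phi=e^\phi\rho_{\w}\,dA$. It is \emph{volume-normalized} if $\mu_\phi$ has mass one. In terms of the chordal distance
\[
[z,t]:=\frac{|z-t|}{(1+|z|^2)^{1/2}(1+|t|^2)^{1/2}}\le1
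\]
on $\P^1$, we have
\begin{equation}\label{eq:nu}
\mu_\phi=e^u\nu_{\w},\qquad \nu_{\w}:=\pi2^{-w_2}\prod_{i=1}^3[z,p_i]^{-2w_i}\,\omega_0.
\end{equation}
For $\pm V>0$, the definition of the canonical height in \cite[Section 2.4]{a-b} becomes
\begin{equation}\label{eq:def}
\hcan(\pm\K):=\sup\Big\{\frac{\phi\cdot\phi}{2|V|}:\ \phi\in V\phi_0+W^{1,2},\ \pm dd^c\phi\ge0,\ \int\mu_\phi=1\Big\}.
\end{equation}
For $V=0$, the definition is $\hcan(\K):=-\frac12\log\int\rho_{\w}\,dA$.

\subsection{Two classical integrals}

The function $l$ is positive and decreasing on $]0,1[$, with $l(1)=0$, and
\begin{equation}\label{eq:l}
l(x)l(1-x)=1,\qquad \lambda(x)=x\,l(x),\qquad l(1+x)=-x\lambda(x).
\end{equation}

\begin{lem}\label{lem:beta}
If $a,b,c\in\,]0,1[$ and $a+b+c=2$, then
\[
B(a,b):=\int_{\C}|t|^{-2a}|1-t|^{-2b}\,dA(t)=\frac{\pi}{l(a)l(b)l(c)}.
\]
\end{lem}

\begin{proof}
Write $\Gamma(a)|t|^{-2a}=\int_0^\infty x^{a-1}e^{-x|t|^2}dx$, and similarly for the second factor, with variable $y$. The Gaussian integral over $t$ equals $\frac{\pi}{x+y}e^{-xy/(x+y)}$. With $x=r\tau$ and $y=r(1-\tau)$, integration over $r$ gives
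\[
\Gamma(a)\Gamma(b)B(a,b)=\pi\,\Gamma(1-c)\int_0^1\tau^{-b}(1-\tau)^{-a}d\tau=\pi\,\frac{\Gamma(1-c)\Gamma(1-b)\Gamma(1-a)}{\Gamma(c)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gamma}
For $a,b\in[0,1]$ we have $\gamma(a,b)=\int_a^b\log l(x)\,dx$.
\end{lem}

\begin{proof}
From $\partial_x\zeta(s,x)=-s\zeta(s+1,x)$ we get $dF/dx=\zeta'(0,x)$. By Lerch's formula this equals $\log\Gamma(x)-\frac12\log2\pi$. So $F(x)+F(1-x)$ is a primitive of $\log l$.
\end{proof}

\section{K\"ahler--Einstein metrics in terms of a single period}

In this section $\w\in\dot C$. We write $\phi_{\w}=V\phi_0+u_{\w}$ and drop the index $\w$ from $J$ and $\kappa$.

\subsection{Continuity}

\begin{lem}\label{lem:cont}
The function $u_{\w}(z)$ is continuous on $\dot C\times\P^1$. It is locally Lipschitz in $\w$, uniformly in $z$. Moreover,
\begin{equation}\label{eq:values}
\phi_{\w}(p_i)=-\log\big(\pi\lambda(v)\big)+2\log\frac{l(w_i)}{l(a_i)}+\sum_{j=1}^3\log l(a_j).
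\end{equation}
\end{lem}

\begin{proof}
We have $u_{\w}=\log\kappa-2\log\tilde J$, where, by \eqref{eq:sum},
\[
\tilde J(z):=(1+|z|^2)^vJ(z)=\pi2^{-a_2}\int_{\P^1}[t,z]^{-2v}\prod_{i=1}^3[t,p_i]^{-2a_i}\,\omega_0(t).
\]
If $v\le0$, then $[t,z]^{-2v}\le1$. If $v>0$, then
\[
[t,z]^{-2v}[t,p_i]^{-2a_i}\le[t,z]^{-2w_i}+[t,p_i]^{-2w_i},
\]
which we apply with $p_i$ the marked point nearest to $t$. Since $a_i,w_i<1$, the integrand is bounded in $L^p(\omega_0)$ for some $p>1$, locally uniformly in $(\w,z)\in\dot C\times\P^1$. By Vitali's convergence theorem, the positive function $\tilde J$ is continuous there. By H\"older's inequality, $\log\tilde J(z)$ is convex in $\w$. The Lipschitz bound follows, because a locally uniformly bounded family of convex functions is locally uniformly Lipschitz.

Finally, $J(0)=B(w_1,a_2)$, $J(1)=B(a_1,w_2)$ and $\tilde J(\infty)=B(a_1,a_2)$. By Lemma \ref{lem:beta} and \eqref{eq:sum}, these are the three numbers $\pi/\big(l(w_i)l(a_j)l(a_k)\big)$. This gives \eqref{eq:values}.
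\end{proof}

\subsection{The change of variables}

\begin{lem}\label{lem:key}
On $\C\setminus\{0,1\}$ the function $J$ is smooth and
\begin{equation}\label{eq:key}
JJ_{z\bar z}-J_zJ_{\bar z}=-\pi v\kappa\,\rho_{\w}.
\end{equation}
\end{lem}

\begin{proof}
The function $J$ is the convolution of $m(t):=|t|^{-2a_1}|t-1|^{-2a_2}$ with the kernel $|t|^{-2v}$. Near a given point $z\neq0,1$, split $m=\chi m+(1-\chi)m$, where $\chi\in C_c^\infty(\C\setminus\{0,1\})$ equals one near $z$. Let derivatives fall on $\chi m$ in the first term and on the kernel in the second. The resulting integrals converge locally uniformly, also for complex $\w$ with real part in $\dot C$. So $J$ is smooth, and both sides of \eqref{eq:key} are real-analytic in $\w\in\dot C$. We may therefore assume that $v<0$.

The derivatives of the kernel of order at most two are then locally integrable, and we can differentiate \eqref{eq:J} directly. With $\eta:=m(t)|t-z|^{-2v}dA(t)$,
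\[
J=\int\eta,\qquad J_z=\overline{J_{\bar z}}=-v\int\frac{\eta}{z-t},\qquad J_{z\bar z}=v^2\int\frac{\eta}{|z-t|^2}.
\]
Setting $q(X):=(X-t)(X-t')$, we obtain
\begin{align*}
JJ_{z\bar z}-J_zJ_{\bar z}
&=\frac{v^2}{2}\iint\Big|\frac1{z-t}-\frac1{z-t'}\Big|^2\eta(t)\,\eta(t')\\
&=\frac{v^2}{2}\iint|q(0)|^{-2a_1}|q(1)|^{-2a_2}|q(z)|^{-2-2v}\,|t-t'|^2\,dA(t)\,dA(t').
\end{align*}
Now substitute
\[
x=\frac{q(0)}{z},\qquad y=\frac{q(1)}{1-z},\qquad\text{so that}\qquad 1-x-y=\frac{q(z)}{z(z-1)}.
\]
The map $(t,t')\mapsto(x,y)$ is onto $\C^2$ and two-to-one off the diagonal, with complex Jacobian $(t-t')/(z(1-z))$. The powers of $|z|$ add up to $2-2a_1-(2+2v)=-2w_1$, and those of $|1-z|$ to $-2w_2$. Hence
\[
JJ_{z\bar z}-J_zJ_{\bar z}=v^2\rho_{\w}(z)\iint|x|^{-2a_1}|y|^{-2a_2}|1-x-y|^{-2-2v}\,dA(x)\,dA(y).
\]
After rescaling $y$ by $1-x$, the last integral factors as $B(a_1,w_2)B(a_2,1+v)$. By Lemma \ref{lem:beta} and \eqref{eq:l}, it equals
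\[
\frac{\pi}{l(a_1)l(w_2)l(a_3)}\cdot\frac{\pi}{l(a_2)l(1+v)l(1-w_2)}=-\frac{\pi\kappa}{v}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:KE}}

Away from the marked points, Lemma \ref{lem:key} gives
\[
dd^c\phi_{\w}=-\frac2\pi\,\frac{JJ_{z\bar z}-J_zJ_{\bar z}}{J^2}\,dA=V\frac{\kappa}{J^2}\,\rho_{\w}\,dA=V\mu_{\w}.
\]
By Lemma \ref{lem:cont} and \eqref{eq:nu}, $u_{\w}$ is continuous and $\mu_{\w}$ has an $L^p$ density for some $p>1$. In particular, $\mu_{\w}$ has continuous local potentials. Isolated singularities of bounded harmonic functions are removable, so the equation holds on all of $\P^1$, and $\phi_{\w}$ is regular.

If $V\ne0$, integrating the equation shows that $\mu_{\w}$ has mass one. If $V=0$, then $J=\int\rho_{\w}\,dA=\kappa$ by Lemma \ref{lem:beta}, with the same conclusion. \qed

\section{Variations of the height with respect to the weights}

\subsection{Proof of Proposition \ref{prop:var}}

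Fix $\w\in\dot C$ and let $\w'=\w+\delta$ tend to $\w$. Write $\phi,\mu,V$ and $\phi',\mu',V'$ for the corresponding metrics, measures and degrees. Put
\[
r:=\log\frac{\mu'}{\mu}=\phi'-\phi-\delta_1\log|z|^2-\delta_2\log|z-1|^2.
\]
Since $\deg(\phi'-\phi)=\delta_1+\delta_2+\delta_3$, formulas \eqref{eq:pairing} and \eqref{eq:green} give, for any regular $\psi$,
\[
2(\phi'-\phi)\cdot\psi=\sum_{i=1}^3\delta_i\,\psi(p_i)+\int r\,dd^c\psi.
\]
Taking $\psi=\phi+\phi'$ and using Proposition \ref{prop:KE}, we get
\begin{equation}\label{eq:difference}
2\big(H(\w')-H(\w)\big)=\sum_{i=1}^3\delta_i\big(\phi(p_i)+\phi'(p_i)\big)+V\int r\,\mu+V'\int r\,\mu'.
\end{equation}
As $\phi'(p_i)\to\phi(p_i)$, it remains to see that the two integrals are $o(|\delta|)$. Both $\mu$ and $\mu'$ have mass one, so Jensen's inequality gives $\int r\,\mu\le0\le\int r\,\mu'$. Each integral is thus bounded in absolute value by their difference. By Lemma \ref{lem:cont} and \eqref{eq:nu}, there is a constant $A$ such that
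\[
\int r\,(\mu'-\mu)\le A|\delta|\int\Big(1-\sum_i\log[z,p_i]\Big)\,|\mu'-\mu|.
\]
The density $\mu'/\omega_0$ converges almost everywhere to $\mu/\omega_0$, and is bounded by a fixed multiple of $\prod_i[z,p_i]^{-2b}$ for some $b<1$. So the last integral tends to zero, by dominated convergence. \qed

\subsection{Integration}

Consider the continuous function on $C$ defined by
\begin{equation}\label{eq:Phi}
\Phi(\w):=-V\log\pi-2\int_0^v\log\lambda(x)\,dx+2\sum_{j=1}^3\int_{a_j}^{w_j}\log l(x)\,dx.
\end{equation}

\begin{cor}\label{cor:H}
For $\w\in\dot C$ we have $\phi_{\w}\cdot\phi_{\w}=\Phi(\w)$.
\end{cor}

\begin{proof}
Since $\partial v/\partial w_i=1/2$ and $a_j=w_j-v$, the derivative $\partial\Phi/\partial w_i$ is the right hand side of \eqref{eq:values}. By Proposition \ref{prop:var}, $H-\Phi$ is constant on $\dot C$. When $V=0$ we have $\Phi=0$. We also have $H=0$, by \eqref{eq:pairing}, because $\phi_{\w}$ is then a constant metric of degree zero.
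\end{proof}

\section{The canonical height and the Hurwitz zeta function}

We now prove Theorem \ref{thm:main}. The function $\log\lambda$ is odd, and equals $\log x+\log l(x)$ for $0<x<1$. By Lemma \ref{lem:gamma}, its integral from $0$ to $v$ is $|v|(\log|v|-1)+\gamma(0,|v|)$. Hence, for $\pm V>0$,
\[
\frac{\Phi(\w)}{2|V|}=\frac12\big(1-\log|v|\mp\log\pi\big)-\frac{\gamma(0,|v|)-\sum_i\gamma(a_i,w_i)}{|V|}.
\]
For both signs this is the right hand side in Theorem \ref{thm:main}. By Corollary \ref{cor:H}, it is the normalized height of the K\"ahler--Einstein metric when $\w\in\dot C$. What is left is to identify it with the supremum \eqref{eq:def}, including on the boundary of $C$, and to treat $V=0$.

For $V\neq0$ and $u\in W^{1,2}$, write $\|du\|^2:=\int du\wedge d^cu$ and
\[
G_{\w}(u):=\frac V2+\int u\,\omega_0-\frac{\|du\|^2}{2V}-\log\int e^u\nu_{\w}.
\]
If $V<0$, then all $w_i<1$, and the last integral is finite by Trudinger's inequality. If $V>0$, we allow $G_{\w}(u)=-\infty$. The functional $G_{\w}$ is unchanged when a constant is added to $u$. By \eqref{eq:sym}, it equals $\phi\cdot\phi/V$ when $\phi=V\phi_0+u$ is volume-normalized. Thus
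\begin{equation}\label{eq:sup}
2\hcan(\pm\K)=\sup\big\{\pm G_{\w}(u):\ u\in W^{1,2},\ \pm(V\omega_0+dd^cu)\ge0\big\},
\end{equation}
and $G_{\w}(u_{\w})=\Phi(\w)/V$ for $\w\in\dot C$.

\subsection{The case $K_{(\P^1,\Delta)}>0$}

First let $\w\in\dot C$. For any $g\in W^{1,2}$, Proposition \ref{prop:KE} and Jensen's inequality give
\begin{equation}\label{eq:max}
G_{\w}(u_{\w}+g)-G_{\w}(u_{\w})=\int g\,\mu_{\w}-\log\int e^g\mu_{\w}-\frac{\|dg\|^2}{2V}\le0.
\end{equation}
So the supremum \eqref{eq:sup} equals $\Phi(\w)/V$, as required.

Now let $\w\in C$ be arbitrary with $V>0$. For large $n$, the weights $\w_n:=(1-1/n)\w$ lie in $\dot C$ and have degree $V_n>0$. By \eqref{eq:nu}, $\omega_0\le\nu_{\w_n}\le2\nu_{\w}$. If $G_{\w}(u)>-\infty$, then dominated convergence and \eqref{eq:max} give
\[
G_{\w}(u)=\lim G_{\w_n}(u)\le\lim\Phi(\w_n)/V_n=\Phi(\w)/V.
\]
For the converse, put $u_n:=u_{\w_n}-\int u_{\w_n}\omega_0$. Then $\int e^{u_n}\nu_{\w_n}\ge\int e^{u_n}\omega_0\ge1$, so $\|du_n\|^2\le V_n^2-2\Phi(\w_n)$ is bounded. Passing to a subsequence, $u_n$ converges weakly in $W^{1,2}$ and almost everywhere to some $u$ with $V\omega_0+dd^cu\ge0$. Fatou's lemma and the weak lower semicontinuity of the norm yield
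\[
G_{\w}(u)\ge\lim G_{\w_n}(u_n)=\Phi(\w)/V.
\]
This proves the theorem when $V>0$.

\begin{rem}
The limit $u$ maximizes $G_{\w}$ on all of $W^{1,2}$. Its Euler--Lagrange equation says that, once volume-normalized, $V\phi_0+u$ is K\"ahler--Einstein. So the formula also gives the height of the K\"ahler--Einstein metric when there are cusps.
\end{rem}

\subsection{The case $-K_{(\P^1,\Delta)}>0$}

We use the following part of \cite[Thm 4.8]{bbegz}: \emph{if $(X,\Delta)$ is a projective klt pair, with $\Delta$ an effective $\Q$-divisor and $-(K_X+\Delta)$ ample, then any K\"ahler--Einstein metric on $-(K_X+\Delta)$ minimizes the Ding functional among the semipositive metrics of finite energy.} Here the Ding functional of the metric $-(V\phi_0+u)$ is $G_{\w}(u)$, up to an additive constant. Denoting the supremum \eqref{eq:sup} by $S(\w)$, we conclude that $S=\Phi/|V|$ at the rational interior points of the convex set $C_-:=C\cap\{V<0\}$.

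Substituting $u=Vg$ shows that $S(\w)$ is the supremum of
\[
-V\Big(\frac12+\int g\,\omega_0-\frac12\|dg\|^2\Big)+\log\int e^{Vg}\nu_{\w}
\]
over all $g\in W^{1,2}$ with $\omega_0+dd^cg\ge0$. This set does not depend on $\w$. For fixed $g$, the expression is convex in $\w$ by H\"older's inequality, and lower semicontinuous by Fatou's lemma. Hence $S:C_-\to\,]-\infty,\infty]$ is convex and lower semicontinuous.

Being finite at the rational interior points, $S$ is finite and continuous in the interior of $C_-$, so it equals $\Phi/|V|$ there. Finally, let $\w'$ tend to any $\w\in C_-$ along a segment from the interior. Convexity gives $\limsup S(\w')\le S(\w)$, and semicontinuity gives $S(\w)\le\liminf S(\w')$. Since $\Phi$ is continuous, $S(\w)=\Phi(\w)/|V|$. This proves the theorem when $V<0$.

\subsection{The log Calabi--Yau case}

Let $V=0$, and let $\w'\in C$ tend to $\w$ with $V'>0$. By \eqref{eq:Phi},
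\[
2f(\w')=\frac{\Phi(\w')}{V'}=\int_0^1\log\frac{\prod_{i}l(w_i'-\tau v')}{\pi\lambda(\tau v')}\,d\tau.
\]
If all $w_i<1$, then all $w_i>0$, and the limit is $\log\big(l(w_1)l(w_2)l(w_3)/\pi\big)$. By Lemma \ref{lem:beta}, this equals $-\log\int\rho_{\w}\,dA=2\hcan(\K)$.

If some $w_i=1$, then $\int\rho_{\w}\,dA=\infty$, so $\hcan(\K)=-\infty$. By \eqref{eq:sum}, the other two arguments $w_j'-\tau v'$ and $w_k'-\tau v'$ have sum at least $a_j'+a_k'\ge1$. As $l$ is decreasing and $l(x)l(1-x)=1$, the corresponding two factors have product at most one. The numerator is therefore at most $l(a_i')$, which tends to $l(1)=0$. Hence $f(\w')\to-\infty$ as well. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
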